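# Binary Relays with Constant Memory Approach the Capacity of Every Acyclic Linear Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** A network that performs linear network coding presents each receiver with a linear operator channel, whose capacity is governed by the rank of its transformation matrix. The known general guarantees that this rank is close to the min-cut need a field or a relay memory that grows with the network. We show that neither has to grow.

We consider acyclic linear networks, which include lossless and lossy wireline networks, wireless erasure networks, and linear deterministic networks with interference and fading. Each relay adds random combinations of its inputs to a register of $B$ symbols and transmits random combinations of the register. Over every finite field, including the binary field, this rule achieves a fraction $1-\epsilon$ of the multicast capacity region. For nodes of bounded degree, $B=O(\log(1/\epsilon))$ suffices without fading and $B=O(\epsilon^{-1}\log(1/\epsilon))$ suffices with fading. These values do not depend on the number of nodes, the number of receivers or the min-cut. The second is optimal up to its logarithmic factor. In contrast, relays that process blocks of bounded length can lose almost the whole multicast capacity, even in lossless networks.

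## I. Introduction

Fix a finite field $\mathbb F$ of size $q$. A *linear operator channel (LOC)* maps an input $X\in\mathbb F^{T\times M}$ to
$$Y=XH,$$
where $H$ is a random matrix. It describes the transmission of $M$ packets of $T$ symbols through a network that uses linear network coding. Yang, Ho, Meng, Yang and Yeung [1] proved that, for $T\ge M$ and any distribution of $H$, its capacity normalized by $T\log_2q$ lies between $(1-M/T)\,\mathrm E[\operatorname{rk}H]$ and $\mathrm E[\operatorname{rk}H]$.

Their motivation was large networks of simple nodes. Such nodes should compute over a small field, and the usual argument that $H$ has full rank then breaks down. The bounds of [1] say what a given rank is worth. They leave open how large a rank simple nodes can provide. In this paper we ask: *can relays with a fixed field and a fixed memory approach the min-cut, however large the network is?* For acyclic linear networks the answer is yes.

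### A. Some Related Works

Network coding achieves the min-cut in lossless multicast networks [2]. A field with at least as many elements as there are receivers suffices [3], and exact capacity can require an alphabet of size polynomial in the number of receivers [4]. The guarantees for random linear network coding degrade with the number of coding nodes or links unless the field grows [5], [6]. Convolutional network codes keep the field small, but their general guarantees need a memory that grows with the network [7], [8].

The cut-set bound is also achievable in erasure networks [9], [10] and in linear deterministic networks [11], including those with fading known at the receiver [12]. These proofs use relays with unbounded memory. For linear deterministic networks, the algebraic codes of [13] use a block length that grows logarithmically with the network.

Lun et al. [14] introduced the finite-memory relay rule that we analyze, and studied it for one relay. Haeupler and Médard [15] showed that random linear coding with finite memory is as good as any scheme with the same memory, when the field is large compared with the network. Vellambi et al. [16] obtained bounds and approximations for line networks with finite buffers.

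Batched codes [17] keep the memory constant by processing each batch separately. On lossy lines their rate decays exponentially with the length when the block length is fixed [18], [19]. Yang and Wang [20] describe the capacity under a buffer constraint as an open problem. The works [18]–[20] allow general noisy links and give the receiver no channel information, so their model differs from ours.

### B. Summary of Our Work

Suppose that a node sends and receives at most $d$ symbols per slot, and hears at most $\Delta$ nodes. Theorem 1 shows that a fraction $1-\epsilon$ of the capacity region is achieved at all receivers simultaneously, provided that each relay stores
$$B\ \ge\ 2d+2\log_q\frac{3\Delta}{\epsilon}$$
symbols in a static network, or
$$B\ \ge\ 2d+\frac{2d}{\epsilon}\ln\frac{4d\Delta}{\epsilon^2}$$
symbols in a network with losses or fading. For example, $29$ bits per relay give $99\%$ of the multicast capacity of every lossless acyclic network with binary links and in- and out-degrees at most four. The relays need neither feedback nor knowledge of the topology. The size of the network affects only a start-up cost, which is paid once. Corollary 2 states the result as a bound on the rank of the induced LOC.

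Two converse results complete the picture. With losses, every scheme needs $B=\Omega(1/\epsilon)$ (Proposition 1). For every block length there is a lossless network of min-cut $h$ and degree at most $2h$ on which blockwise relays, linear or not, achieve a rate of barely $1$ (Theorem 2).

Our proof starts from the observation in [2], [11] that the nodes which can distinguish two messages form a cut; see [21] for a dual viewpoint. With finite memory this cut moves back and forth, because relays forget. A union bound over all its motions introduces the size of the network. The new ingredient is an exploration that inspects only a few nodes in each slot and corrects its record of the others only when they are needed. The entropy of this record is proportional to the min-cut's worth of evidence that it collects, with a constant that we can make small. To handle fading we combine it with Gallager's exponent method [22].

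We count the memory that holds received data. The coding coefficients vary with time and come from coin flips or a read-only schedule, which we do not count, just as codebooks are usually not counted. The receivers either know the channel realizations and the coefficients, or learn $H$ from packet headers as in [1].

### C. Organization

Section II collects preliminaries. Section III defines linear networks and the code. Section IV proves the achievability results and Section V the converse results. Section VI lists the remaining problems.

## II. Preliminaries

Vectors are row vectors, rates are in symbols of $\mathbb F$ per slot, and $\triangle$ denotes symmetric difference. As in [1], a matrix with independent uniform entries is called *purely random*. The product of a nonzero vector and a purely random matrix is uniformly distributed.

We use one concentration inequality, due to Boucheron, Lugosi and Massart [23, Theorem 6.12]. Let $f\ge0$ be a function of independent random variables, and for each $i$ let $f_i$ be a function of all of them except the $i$th. If $0\le f-f_i\le1$ for all $i$ and $\sum_i(f-f_i)\le f$, then
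$$\ln \mathrm E[e^{\mu f}]\le (e^\mu-1)\,\mathrm E[f]\qquad\text{for all real }\mu. \tag{1}$$

**Lemma 1.** Let $G$ be a random matrix formed by stacking independent blocks of at most $d$ rows each. For $\lambda\ge0$,
$$\mathrm E\big[e^{-\lambda\operatorname{rk}G}\big]\le\exp\big(-\lambda(1-\lambda d/2)\,\mathrm E[\operatorname{rk}G]\big).$$
The same holds with columns in place of rows.

*Proof.* Let $r=\operatorname{rk}G$, and let $r_i$ be the rank after block $i$ is deleted. Then $0\le r-r_i\le d$. A basis chosen among the rows of $G$ contains at least $r-r_i$ rows of block $i$, so $\sum_i(r-r_i)\le r$. Apply (1) with $f=r/d$ and $\mu=-\lambda d$, and use $1-e^{-x}\ge x(1-x/2)$ for $x\ge0$. ∎

## III. Linear Networks

### A. Formulations

A *linear network* has $N$ nodes. In slot $t=1,2,\ldots$, node $v$ sends $x_v(t)\in\mathbb F^d$ and receives
$$y_v(t)=\sum_u x_u(t)\,G_{uv}(t)\in\mathbb F^d ,$$
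where each $G_{uv}(t)$ is a $d\times d$ matrix. We say that $v$ *hears* $u$ in slot $t$ if $G_{uv}(t)\ne0$. A node hears at most $\Delta\ge1$ nodes in any slot. The network is *acyclic*: there is a fixed order of the nodes in which a node only ever hears earlier nodes.

We consider two models for $G(t)=(G_{uv}(t))_{u,v}$.

- In a *deterministic* network, $G(1),G(2),\ldots$ is an arbitrary fixed sequence. The network is *static* if the sequence is constant.
- In a *fading* network, the $G(t)$ are independent and identically distributed. Within a slot, either the families $(G_{uv}(t))_v$ of different transmitters $u$ are independent, or the families $(G_{uv}(t))_u$ of different listeners $v$ are independent.

There are finitely many independent messages $w_i\in\mathbb F^{k_i}$. Message $i$ is held by a set $V_i$ of *source nodes*. These sets are disjoint, and source nodes hear nobody. All other nodes are *relays*.

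A *receiver* is a set $Z$ of relays. It observes $y_v(t)$ for $v\in Z$ and wants all the messages. There may be any number of receivers. Since sources and receivers may consist of many nodes, the min-cut can be arbitrarily large while $d$ and $\Delta$ stay fixed. Except in §IV-B, the receivers know the matrices $G(t)$ and the code.

For a nonempty set $I$ of messages, put $V_I=\bigcup_{i\in I}V_i$ and $k(I)=\sum_{i\in I}k_i$. An *$(I,Z)$-cut* is a set $A$ of nodes with $V_I\subseteq A$ and $A\cap Z=\emptyset$. Let $G_A(t)$ be the block matrix $(G_{uv}(t))_{u\in A,\,v\notin A}$. Define
$$C_t(I,Z)=\min_A\ \operatorname{rk}G_A(t),\qquad C(I,Z)=\min_A\ \mathrm E[\operatorname{rk}G_A(t)],$$
where $A$ ranges over the $(I,Z)$-cuts.

In a static or fading network, the cut-set bound [24] shows that achievable rates satisfy
$$\sum_{i\in I}R_i\le C(I,Z)\qquad\text{for all }I\text{ and all receivers }Z, \tag{2}$$
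even if the relays have unlimited memory. Let $\mathcal R$ be the region defined by (2).

### B. Examples of Linear Networks

1. *Wireline networks.* Each link carries one coordinate of $x_u$ to one coordinate of $y_v$. Lossless links give a static network, and $C$ is the usual min-cut. Independent losses give a fading network. More generally, each link may itself be a LOC with an independent transformation matrix.
2. *Wireless erasure networks* [9]. Each node broadcasts a symbol, and a random set of its neighbors receives it on separate coordinates. The losses of one transmission may be correlated.
3. *Networks with interference* [11], [12]. Several transmissions add up in the same coordinates of $y_v$, with fixed or random gains.

### C. The Accumulator Code

Each relay $v$ has a register $s_v\in\mathbb F^B$, with $s_v(0)=0$. In slot $t$ it computes
$$x_v(t)=s_v(t-1)\,P_v(t),\qquad s_v(t)=s_v(t-1)+y_v(t)\,Q_v(t). \tag{3}$$
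A source node $v\in V_i$ sends $x_v(t)=w_iP_v(t)$. All the matrices $P_v(t)$ and $Q_v(t)$ are purely random, independent of one another and independent of the channel.

This is the accumulator rule of [14]. A relay performs $O(Bd)$ field operations per slot, and for $q=2$ these are binary operations. The code is rateless. A receiver can decode as soon as the linear map from the messages to its observations is injective. Let $P_Z(n)$ be the probability that this map is not injective after $n$ slots.

## IV. Achievable Rates with Constant Memory

### A. Error Probability

**Theorem 1.** Let $0<\epsilon\le1/2$, and use the accumulator code on an acyclic linear network over any finite field. The following bounds hold for every receiver $Z$ and every $n$, where $I$ ranges over the nonempty sets of messages.

(a) If the network is deterministic and $B\ge2d+2\log_q(3\Delta/\epsilon)$, then
$$P_Z(n)\le\sum_I q^{\,k(I)+BN/2-(1-\epsilon)\sum_{t=1}^nC_t(I,Z)} .$$

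(b) If the network is fading and $B\ge2d+\frac{2d}{\epsilon}\ln\frac{4d\Delta}{\epsilon^2}$, then
$$P_Z(n)\le\sum_I\exp\Big(-\frac{\epsilon}{d}\Big[(1-\epsilon)\,n\,C(I,Z)-k(I)-\frac{BN}{2}\Big]\Big).$$

*Proof.* See §IV-C. ∎

The number of nodes appears only in the term $BN/2$, which does not grow with $n$. It therefore has no effect on the rate.

**Corollary 1.** Let the network be static, with $B$ as in (a), or fading, with $B$ as in (b). Then the closure of the set of rates achieved by the accumulator code at all receivers simultaneously contains $(1-\epsilon)\mathcal R$. The coefficients can be fixed in advance, and in a static network the resulting code has zero error.

*Proof.* Let $R\in\mathcal R$ and $0<\alpha<1-\epsilon$, and take $k_i=\lfloor\alpha nR_i\rfloor$. Messages with $R_i=0$ are trivial and can be omitted. Every term in Theorem 1 then decays exponentially in $n$. The numbers of terms and of receivers do not depend on $n$, so $\sum_ZP_Z(n)\to0$.

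Some fixed choice of the coefficients is at least as good as the average. In a static network, a failure probability below one gives a choice for which all the maps are injective. ∎

### B. The Induced Linear Operator Channel

Now let there be one message, consisting of $M$ packets of $T$ symbols, written as $X\in\mathbb F^{T\times M}$. Apply the code to every row of $X$ with the same coefficients, so that each relay stores $B$ packets. After $n$ slots a receiver holds $Y=XH$. If the registers are then cleared and the procedure is repeated with new coefficients, we obtain a LOC.

**Corollary 2.** Under the assumptions of Corollary 1, let $C=C(\{1\},Z)>0$ and
$$n=\Big\lceil\frac{M+BN}{(1-\epsilon)C}\Big\rceil .$$
Then $\Pr\{\operatorname{rk}H=M\}\ge1-\epsilon^N$. Consequently, for $T\ge M$, the noncoherent capacity of this LOC is at least
$$\Big(1-\frac MT\Big)\big(1-\epsilon^N\big)\frac Mn$$
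packets per slot. This exceeds $(1-2\epsilon)C$ when $M$ and $T/M$ are large enough.

*Proof.* Theorem 1 bounds $\Pr\{\operatorname{rk}H<M\}$ by $q^{-BN/2}$ in case (a) and by $e^{-\epsilon BN/(2d)}$ in case (b). Both are at most $\epsilon^N$. By [1, Proposition 2], channel training achieves $(1-M/T)\,\mathrm E[\operatorname{rk}H]$ packets per use of the LOC. Finally, $M/n\to(1-\epsilon)C$ as $M\to\infty$, and $(1-\epsilon)(1-\epsilon^N)>1-2\epsilon$. ∎

**Remark.** In Corollary 2 the relays use private coin flips, and no node needs to know the topology or the losses. The number $M$ of packets that are mixed is much larger than the number $B$ that a relay stores.

### C. Proofs

Fix a receiver $Z$ and a realization of $G(1),\ldots,G(n)$. By linearity, decoding fails exactly when some nonzero message vector $w=(w_i)_i$ gives $y_v(t)=0$ for all $v\in Z$ and $t\le n$. Fix such a candidate $w\neq0$, call this event $\mathcal E$, and let $I=\{i:w_i\ne0\}$.

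Call a node *live* at time $t$ if it belongs to $V_I$, or if it is a relay with $s_v(t)\ne0$. Let $L_t$ be the set of live nodes, so that $L_0=V_I$.

**Lemma 2.** Let $\xi_v(t)\in\mathbb F^d$ and $\omega_v(t)\in\mathbb F^B$ be independent uniform vectors. The signals of the code have the same joint distribution as those generated by
$$x_v(t)=\begin{cases}\xi_v(t),&v\in L_{t-1},\\0,&\text{otherwise,}\end{cases}\qquad
s_v(t)=\begin{cases}\omega_v(t),&y_v(t)\ne0,\\s_v(t-1),&\text{otherwise.}\end{cases}$$

*Proof.* Given the past, the live nodes multiply nonzero vectors by fresh purely random matrices. Their outputs are therefore independent and uniform. Given also these outputs, the same argument applies to $y_v(t)Q_v(t)$ at every relay with $y_v(t)\neq0$. ∎

We work with this description from now on. Note that a relay which receives only zeros keeps its register. It can stop being live only when it receives a nonzero input and $\omega_v(t)=0$.

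**The exploration.** We maintain a set $A_t$ of nodes *believed* to be live, starting from $A_1=V_I$. The belief may be wrong at many nodes. In slot $t$ we proceed as follows.

1. By a fixed rule, choose a set $J_t$ of columns of $G_{A_t}(t)$ that form a basis of its column space. Let $K_t$ be the set of nodes that own these columns. Let $\Gamma_t$ be the set of nodes heard in slot $t$ by some node of $K_t$. Then $K_t\cap A_t=\emptyset$, and
$$|J_t|=\operatorname{rk}G_{A_t}(t),\qquad |K_t|+|\Gamma_t|\le(\Delta+1)|J_t|. \tag{4}$$
2. Inspect the nodes of $\Gamma_t$. Let $F_t=\Gamma_t\cap(A_t\,\triangle\,L_{t-1})$ be those at which the belief is wrong.
3. Let $D_t=\{v\in K_t\setminus F_t:\ y_v(t)\ne0\}$.
4. Set $A_{t+1}=A_t\,\triangle\,(F_t\cup D_t)$.

The *transcript* is $\tau=(F_t,D_t)_{t\le n}$. Together with the fixed matrices $G(t)$, it determines all the sets $A_t,J_t,K_t,\Gamma_t$.

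Call a transcript *admissible* if, for every $t$, we have $F_t\subseteq\Gamma_t$ and $D_t\subseteq K_t\setminus F_t$, and these sets contain no source node and no node of $Z$. Along an admissible transcript, every $A_t$ is an $(I,Z)$-cut.

On $\mathcal E$ the transcript is admissible. Indeed, the belief about source nodes is always correct, and they own no column of a basis because they hear nobody. The nodes of $Z$ receive only zeros, so they are never live and never enter the believed set.

**Lemma 3.** The probability that the exploration produces a given admissible transcript $\tau$ is at most
$$p_\tau=q^{BN/2}\prod_{t=1}^n q^{-|J_t|-(B/2-d)(|F_t|+|D_t|)} .$$

*Proof.* We derive two conditions that must hold if the transcript is $\tau$.

*Step 1: linear equations.* The live nodes of $\Gamma_t$ at time $t-1$ must be exactly $\Lambda_t=(\Gamma_t\cap A_t)\,\triangle\,F_t$. Hence
$$\sum_{u\in\Lambda_t}\xi_u(t)\,G_{uv}(t)=0\qquad\text{for all }v\in K_t\setminus(F_t\cup D_t). \tag{5}$$
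For fixed $\tau$, this is a fixed linear system in the vectors $\xi_u(t)$.

To bound its rank, start from the submatrix of $G_{A_t}(t)$ with columns $J_t$. It has rank $|J_t|$, and its rows outside $\Gamma_t$ are zero. Make three changes:

- delete the rows of the nodes in $F_t\cap A_t$;
- add the rows of the nodes in $F_t\setminus A_t$;
- delete the columns of the nodes in $(F_t\setminus A_t)\cup D_t$.

Apart from zero rows, the result is a submatrix of the system (5). Each node of $F_t\cup D_t$ lowers the rank by at most $d$. The vectors $\xi$ of different slots are independent, so (5) holds for all $t$ with probability at most
$$\prod_{t=1}^n q^{-|J_t|+d(|F_t|+|D_t|)} . \tag{6}$$

*Step 2: removals.* Let $r=\sum_t|F_t\cap A_t|$ be the number of times that a node is removed from the believed set. Suppose that relay $v$ is removed in slots $t_1<\dots<t_j$, and put $t_0=1$. Then $v$ is not live at any of the times $t_0-1,t_1-1,\ldots,t_j-1$.

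We claim that $v$ has a nonzero input in each interval $[t_{i-1},t_i-1]$, for $1\le i\le j$. Before its $i$th removal, and after the previous one if there is any, $v$ was added in some slot $t$ of this interval. If $v\in D_t$, then $y_v(t)\ne0$. If $v\in F_t$, then $v$ was live at time $t-1$ but not at time $t_{i-1}-1$, so it had a nonzero input in between. This proves the claim.

Let $\sigma_i$ be the last slot in $[t_{i-1},t_i-1]$ with $y_v(\sigma_i)\ne0$. By Lemma 2,
$$\omega_v(\sigma_i)=s_v(t_i-1)=0\qquad(1\le i\le j). \tag{7}$$

Now condition on all the vectors $\xi$, and reveal the sequences $\omega_v(\cdot)$ one node at a time, in the acyclic order. When $v$ is reached, its whole input sequence $y_v(\cdot)$ is already determined, because $v$ hears only earlier nodes. So the slots $\sigma_i$, if they exist, are determined and distinct. Hence (7) has conditional probability $q^{-Bj}$. It follows that, for every value of the vectors $\xi$, the conditions (7) hold at all relays with probability at most $q^{-Br}$.

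*Step 3: counting changes.* The number of additions to the believed set exceeds the number of removals by $|A_{n+1}|-|A_1|\le N$. Therefore
$$\sum_t(|F_t|+|D_t|)\le2r+N,$$
and so
$$q^{-Br}\le q^{BN/2}\prod_t q^{-(B/2)(|F_t|+|D_t|)} .$$
The equations (5) involve only the vectors $\xi$. We may thus multiply this bound by (6), which gives $p_\tau$. ∎

We next sum over transcripts. Fix $0<\theta\le\ln q$, and put
$$\eta=e^{-\theta(B/2-d)},\qquad\lambda=\theta-(\Delta+1)\eta .$$
For an $(I,Z)$-cut $A$, define $\Psi^I_{n+1}(A)=1$ and
$$\Psi^I_t(A)=e^{-\theta\operatorname{rk}G_A(t)}\sum_{(F,D)}\eta^{|F|+|D|}\ \Psi^I_{t+1}\big(A\,\triangle\,(F\cup D)\big). \tag{8}$$
Here $(F,D)$ ranges over the admissible pairs in slot $t$ when $A_t=A$. This range depends only on $A$ and $G(t)$.

**Lemma 4.** Given the matrices $G(1),\ldots,G(n)$, the probability that $Z$ cannot decode is at most
$$\sum_I e^{\theta(k(I)+BN/2)}\,\Psi^I_1(V_I).$$
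Moreover, for every $t$ and $A$,
$$e^{-\theta\operatorname{rk}G_A(t)}\sum_{(F,D)}\eta^{|F|+|D|}\le e^{-\lambda\operatorname{rk}G_A(t)} . \tag{9}$$

*Proof.* At most $q^{k(I)}$ message vectors have support $I$. By Lemma 3 and the union bound, the failure probability is at most
$$\min\Big\{1,\ \sum_I\sum_\tau q^{k(I)}p_\tau\Big\}.$$
Put $\rho=\theta/\ln q\in(0,1]$. For nonnegative numbers $a_j$ we have $\min\{1,\sum_ja_j\}\le\sum_ja_j^\rho$. Unfolding (8) gives
$$\sum_\tau p_\tau^{\,\rho}=e^{\theta BN/2}\,\Psi_1^I(V_I),$$
which proves the first statement.

For the second, $F$ is a subset of $\Gamma_t$ and $D$ is a subset of $K_t$. By (4),
$$\sum_{(F,D)}\eta^{|F|+|D|}\le(1+\eta)^{|\Gamma_t|+|K_t|}\le e^{(\Delta+1)\eta\operatorname{rk}G_A(t)} . \qquad∎$$

*Proof of Theorem 1.* (a) Take $\theta=\ln q$. Then $\eta=q^{d-B/2}\le\epsilon/(3\Delta)$, so
$$(\Delta+1)\eta\le 2\epsilon/3\le\epsilon\ln q .$$
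Hence $\lambda\ge(1-\epsilon)\ln q$. By (8) and (9),
$$\max_A\Psi^I_t(A)\le q^{-(1-\epsilon)C_t(I,Z)}\max_A\Psi^I_{t+1}(A).$$
Iterating and applying Lemma 4 proves (a).

(b) Take $\theta=\epsilon/d$, which is less than $\ln q$. Then $\eta\le\epsilon^2/(4d\Delta)$, so $(\Delta+1)\eta\le\theta\epsilon/2$. Hence $\lambda\ge\lambda_0:=\theta(1-\epsilon/2)$.

Lemma 1 applies to $G_A(t)$ under either of the two independence assumptions. Since $\lambda_0d\le\epsilon$, every $(I,Z)$-cut $A$ satisfies
$$\mathrm E\big[e^{-\lambda\operatorname{rk}G_A(t)}\big]\le e^{-\theta(1-\epsilon/2)^2\,C(I,Z)}\le e^{-\theta(1-\epsilon)\,C(I,Z)} .$$
The function $\Psi^I_{t+1}$ depends only on $G(t+1),\ldots,G(n)$, so it is independent of $G(t)$. Take expectations in (8), first over the later slots and then over $G(t)$. With (9), this gives
$$\max_A\mathrm E[\Psi^I_t(A)]\le e^{-\theta(1-\epsilon)\,C(I,Z)}\max_A\mathrm E[\Psi^I_{t+1}(A)].$$
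Iterating, and averaging Lemma 4 over the channel, proves (b). ∎

## V. Limits of Relays with Bounded Memory

### A. The Dependence on the Gap

Theorem 1(b) uses $O(\epsilon^{-1}\log(1/\epsilon))$ symbols when $d$ and $\Delta$ are fixed. No scheme can improve this by more than the logarithmic factor.

**Proposition 1.** Connect a source to a receiver through one relay, by two links that each erase their symbol independently with probability $1/2$. The min-cut is $1/2$. If the relay has at most $q^B$ memory states, where $B\ge1$, then every achievable rate is at most
$$\frac12\Big(1-\frac1{32B}\Big).$$
This holds even if the relay is nonlinear and time-varying, and all nodes know all erasures in advance.

*Proof.* See §V-C. ∎

### B. Insufficiency of Blockwise Relays

A *block scheme of length $m$* divides time into blocks of $m$ slots. What a relay sends for block $j$ is a function of what it receives for block $j$. This function may be nonlinear, may depend on $j$, and may depend on randomness that is independent of the message and known to everyone. The source and the receivers may code across blocks without restriction.

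Batched codes of bounded block length are of this form. They are known to fail on long lossy lines [18], [19]. The next theorem shows that in multicast they fail even without losses, however carefully they are designed.

**Theorem 2.** For every $q$, $h\ge2$, $m\ge1$ and $\delta>0$, there is a lossless acyclic wireline network with one source, with $d=2h$ and $\Delta=h$, such that every receiver has min-cut $h$ and no block scheme of length $m$ achieves a multicast rate above $1+\delta$.

*Proof.* See §V-C. ∎

On all of these networks, the accumulator code achieves rate $(1-\epsilon)h$ with $\lceil4h+2\log_q(3h/\epsilon)\rceil$ symbols per relay.

### C. Proofs

*Proof of Proposition 1.* Condition on all erasures and on all randomness that is independent of the message. Divide time into windows of $\ell=64B^2$ slots. Let $U_1$ and $U_2$ be the numbers of symbols that the two links deliver in a window.

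The relay's outputs in the window are determined by its initial state and its $U_1$ inputs. Hence the receiver's observations in the window have entropy at most $\min\{U_2,U_1+B\}$, measured in symbols.

The variable $U_2-U_1+\ell$ is binomial with parameters $2\ell$ and $1/2$. Therefore
$$\mathrm E[(U_2-U_1)^+]=\frac{\ell}{2}\binom{2\ell}{\ell}4^{-\ell}\ge\frac{\sqrt\ell}{4}=2B .$$
It follows that
$$\mathrm E[\min\{U_2,U_1+B\}]=\frac\ell2-\mathrm E[(U_2-U_1-B)^+]\le\frac\ell2-B .$$
Summing over the windows and applying Fano's inequality bounds the rate by $1/2-B/\ell$. ∎

*Proof of Theorem 2.* Let $a=q^m$ be the number of values that a link can carry in one block. Let $\Phi=a^{a^h}$ be the number of functions from $h$ such values to one. Choose a power of two $K\ge2h\Phi$.

A *stage* begins at a *root* with $h$ incoming links, and is built as follows.

- A binary tree, each of whose edges consists of $h$ parallel links, leads from the root to $K$ leaves.
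- Each leaf has one outgoing link, which feeds a binary tree of single links.
- For each set of $h$ leaves there is a new root, which receives one link from each of the corresponding $h$ trees.

Connect the source to a first root by $h$ links, and start a new stage at every new root until there are $\ell$ levels. The last roots are the receivers. There are $h$ link-disjoint paths from each root to each of its new roots, so every receiver has min-cut $h$. The degree bounds hold by construction.

Fix a block scheme, a block, and a value of the shared randomness. In any stage, the output of each leaf is one of $\Phi$ functions of the input of the root. At least $K/\Phi\ge2h$ leaves compute the same function. A uniformly random set of $h$ leaves lies among them with probability at least $\gamma=(2\Phi)^{-h}$.

When this happens, the input of the corresponding new root takes at most $a$ values in this block. The same is then true of the input of every receiver below that root. Hence a uniformly random receiver has more than $a$ possible inputs in this block with probability at most $(1-\gamma)^\ell$.

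Average over the blocks and the shared randomness. For some receiver, the entropy of the observations given that randomness is at most $1+h(1-\gamma)^\ell$ symbols per slot. Choose $\ell$ with $h(1-\gamma)^\ell\le\delta$ and apply Fano's inequality. ∎

## VI. Concluding Remarks

The capacity of a LOC is essentially the expected rank of its transformation matrix [1]. We showed that in every acyclic linear network this rank can be brought within any fraction of the min-cut by relays whose field and memory are chosen without reference to the size of the network. What matters is that the relays carry their state across time instead of clearing it after each short block.

Several problems remain. Acyclicity is used only in Step 2 of Lemma 3, but we have not been able to remove it. Our coefficients vary with time, and we do not know whether time-invariant relays of constant size can achieve the same multicast rates. In a lossy network, the headers of Corollary 2 grow with the network, although the number of stored packets does not. Finally, a factor $\log(1/\epsilon)$ separates Theorem 1(b) from Proposition 1.
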